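# Abduction in the Well-Founded Semantics: Faster Evaluation via Kernels, and Its Limits

Claude

*Autonomous unpublished manuscript*

## Abstract

Alferes, Pereira and Swift bounded the cost of abduction over the well-founded semantics by a number of tabling steps that is linear in the program for each abductive context. One step may take linear time, and the best general time bound has remained quadratic even for a single context. In this paper we study how far this cost can be lowered. For programs of size $m$ with $n$ objective literals and at most $d$ recursive positive literals per rule, we compute the minimal abductive solutions in time $O(m\log n+n^{1+1/d}m^{1-1/d})$ per consistent context. Even without abducibles, this improves the known bounds on dense programs for every fixed $d\ge2$. For $d=1$ the time is nearly linear. We then determine what is possible when small parts of a program are black boxes. The optimal exponent of $m$ is $2$ for monotone black boxes, and $3/2$ for black boxes that compute a random hash function. Whether ordinary programs with $d\ge2$ admit linear time remains open.

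## 1 Introduction

Abductive logic programming explains a query by assuming literals from a given set. Under the well-founded semantics each set of assumptions, or *context*, can be checked in polynomial time. The cost of abduction therefore has two factors: the number of contexts and the cost of each.

Alferes, Pereira and Swift [1] introduced the tabling method ABDUAL and proved it sound and complete. Their Theorem 3.4 bounds an evaluation by $O(Mm)$ steps. Here $m$ is the size of the framework, $2k$ is the number of abducibles, $c$ is the largest size of a context, and $M=\sum_{i\le c}\binom{2k}{i}$. They note that a step that detects an unfounded set may take linear time. The same obstacle has kept the general bound for one well-founded model at $O(nm)$, where $n$ counts the objective literals [10, 13].

Ideally their count of steps would be a bound on time. We prove this, up to logarithms, for linear recursion. We narrow the gap for recursion of any fixed width, and we refute the ideal bound in two black-box models. Let

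$$N=\sum_{i\le c}\binom ki2^i\le M .$$

Our results are as follows.

- For recursion width $d$, the minimal solutions of size at most $c$ can be listed in time $O(N(m\log n+n^{1+1/d}m^{1-1/d}))$. For $d=1$ the expected time is $O(Nm\log^4n)$.
- When some atoms are defined by monotone black boxes with few inputs, $Nm^{2-\varepsilon}$ calls are necessary and $O(Nm^2)$ suffice. Both factors are thus essentially optimal in this model.
- When the black boxes only compute a random hash function, one well-founded model requires $m^{3/2}/\log^{O(1)}m$ evaluations of that function, and $O(m^{3/2})$ suffice. Given a concrete hash function, the hard instances become ordinary programs of width 2.

## 2 Preliminaries

### 2.1 Terminology

Programs are finite and ground. An *objective literal* is an atom $A$ or its explicit negation $-A$, and each is the *conjugate* of the other. A rule has an objective literal as its head. Its body consists of objective literals, which form the *positive body*, and default literals $not\ O$. The *size* of a program counts its heads and body literals. Time is measured on a unit-cost RAM.

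**Definition 2.1 (Recursion Width).** Draw an edge from the head of each rule to each member of its positive body. The *recursive body* of a rule is the part of its positive body that lies in the strongly connected component of its head. A program has *recursion width* $d\ge1$ if every recursive body has at most $d$ elements.

The rest of a body is unrestricted. We treat $d$ as a constant.

### 2.2 The Well-Founded Model

Let $T$ and $F$ be sets of objective literals, regarded as true and false. A rule is *blocked* if its positive body meets $F$, if it contains $not\ O$ with $O\in T$, or if the conjugate of its head is in $T$. A set $U$ is *unfounded* if every unblocked rule with head in $U$ has a positive body that meets $U$.

**Definition 2.2 (Well-Founded Model).** The well-founded model is the least pair $(T,F)$ satisfying two conditions.

- **(W1)** $T$ contains the head of every rule whose positive body lies in $T$ and whose default literals $not\ O$ all have $O\in F$.
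- **(W2)** $F$ contains every unfounded set.

This is the possibly paraconsistent model used in [1]. Applying (W1) and (W2) in any order from $(\emptyset,\emptyset)$ stays below the model, and reaches it when neither adds anything. The body constant $\mathbf t$ always holds. The constant $\mathbf u$ never holds and never blocks a rule.

### 2.3 Abductive Frameworks

A framework $\langle P,\mathcal A,I\rangle$ consists of a program $P$, a set $\mathcal A$ of $k$ conjugate pairs of *abducibles* that head no rule, and integrity rules $I$ with head $\bot$. A *context* is a set $B\subseteq\mathcal A$ containing no conjugate pair. The program $P_B$ has the rule $A\leftarrow\mathbf t$ for each $A\in B$, and $A\leftarrow\mathbf u$ for the other abducibles.

**Definition 2.3 (Abductive Solution).** A context $B$ is a *solution* for a query literal if the query is true and $\bot$ is false in the well-founded model of $P\cup P_B\cup I$. It is *minimal* if no proper subset is a solution.

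We write $m=size(P\cup I)+|\mathcal A|$, and $n=O(m)$ for the number of objective literals. Let $r$ be $n$ plus the number of distinct pairs (head, recursive body) in $P\cup I$. Then $r=O(\min(m,n^{d+1}))$. There are exactly $N$ contexts of size at most $c$.

## 3 Query Evaluation with Kernels

We begin with an example of the idea.

**Example 3.1.** Let $a$ and $a'$ be abducible, and take the following rules for $1\le i\le100$:

$$p\leftarrow q,s_i\qquad q\leftarrow p\qquad q\leftarrow not\ a\qquad s_i\leftarrow p\qquad s_i\leftarrow not\ a' .$$

In the context $\{a\}$ the set $\{p,q\}$ is unfounded. A set of two literals that meets all the bodies $\{q,s_i\}$ must contain $q$. A search for so small a set may therefore replace the hundred rules for $p$ by $p\leftarrow q$. Shortening a body never creates an unfounded set, so whatever the search finds is correct. If it finds nothing, then every nonempty unfounded set is larger, and its removal will pay for a more expensive search.

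### 3.1 Closed Sets and Kernels

For $O\notin F$, let $\mathcal F_O$ be the family of recursive bodies of the unblocked rules for $O$. A set *hits* a family if it meets every member.

**Definition 3.1 (Closed Set).** Given a family $\mathcal K_O$ for each $O\notin F$, a set $U$ disjoint from $F$ is *closed* if it hits $\mathcal K_O$ for every $O\in U$.

The largest closed set consists of the literals outside $F$ that do not follow from the rules $O\leftarrow S$, for $S\in\mathcal K_O$. It can be found in linear time [8].

**Definition 3.2 (Kernel).** A *$j$-kernel* of $\mathcal F$ is a family $\mathcal K$ of subsets of members of $\mathcal F$ such that

1. every member of $\mathcal F$ contains a member of $\mathcal K$;
2. every set of at most $j$ elements that hits $\mathcal F$ also hits $\mathcal K$;
3. $|\mathcal K|\le(2j)^d$.

### 3.2 Evaluations

**Definition 3.3 (Kernel Evaluation).** Put $J=\lceil(r/n)^{1/d}\rceil$. For each power of two $j\le J$, maintain a $j$-kernel of every $\mathcal F_O$. Starting from $T=F=\emptyset$, proceed as follows.

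1. Close $T$ under (W1), and update the families and their kernels.
2. For $j=1,2,4,\ldots$ up to $J$, find the largest closed set for the $j$-kernels. As soon as one is nonempty, add it to $F$ and return to step 1.
3. Find the largest closed set for the families $\mathcal F_O$. If it is nonempty, add it to $F$ and return to step 1. Otherwise stop.

To answer a query with bound $c$, evaluate $P\cup P_B\cup I$ for each context $B$ of size at most $c$. Report $B$ if it is a solution and no $B\setminus\{A\}$, for $A\in B$, is one.

### 3.3 Correctness and Complexity

**Theorem 3.1.** Kernel evaluation computes the well-founded model. The contexts reported are exactly the minimal solutions of size at most $c$.

**Theorem 3.2.** For a framework of recursion width $d$, the minimal solutions of size at most $c$ can be listed deterministically in time $O(N\tau)$, where

$$\tau=m+r\log n+n^{1+1/d}\,r^{1-1/d}.$$

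The existence of a solution of any size can be decided in time $O(2^k\tau)$. For $d=1$, both bounds also hold in expectation with $\tau=m+r\log^4n$, by a randomized algorithm that never errs.

Both theorems are proved in Appendix A.1. For unrestricted contexts $N=3^k$, whereas $M=4^k$. Little more can be gained in this factor. The query "at least $i$ abducibles hold" has a program of size $O(k^2)$ and has $\binom ki2^i$ minimal solutions. For some $i\le c$ this is at least $N/(c+1)$.

## 4 Lower Bounds through External Atoms

We now ask whether the cost per context can be linear in general. Programs often use monotone conditions, such as aggregates [2], that are evaluated without being expanded into rules. We take such conditions as our black boxes.

**Definition 4.1 (External Atom).** An *external atom* $e$ has a set of inputs and a monotone Boolean function $f_e$ on subsets of them. It stands for all rules $e\leftarrow S$ with $f_e(S)=1$. It contributes one plus its number of inputs to the size. An algorithm is given everything but the functions, and a *call* evaluates one function on one set.

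**Theorem 4.1.** For frameworks with external atoms, $O(Nm^2)$ calls suffice to list the minimal solutions of size at most $c$.

Conversely, for every $\varepsilon>0$ there is $\delta>0$ with the following property. For all sufficiently large $m$ and all $0\le c\le k\le m^\delta$, there is a framework of size at most $m$ on which every randomized algorithm with success probability $2/3$ makes at least $Nm^{2-\varepsilon}$ calls for some choice of the functions. Each external atom in it has at most $m^\varepsilon$ inputs.

Our second result restricts the black boxes to a kind that ordinary rules can imitate.

**Definition 4.2 (Registers and Gates).** A *register* of length $\ell$ consists of atoms $Z_i^0,Z_i^1$ for $1\le i\le\ell$, called *rails*. The set $\{Z_i^{x_i}:1\le i\le\ell\}$ *encodes* the string $x$.

An external atom is *keyed* by a register among its inputs if it behaves as follows. It holds when more than $\ell$ rails are present. When the rails present encode $x$, it applies a monotone function $f^x$ to its other inputs. In all other cases it fails.

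For a function $h$ on strings, an *$h$-gate* is a register of atoms keyed by one common register, with no other inputs, in which $Z_i^\beta$ has $f^x=1$ exactly when $h(x)_i=\beta$.

Keyed atoms are monotone, because distinct sets of $\ell$ rails are incomparable.

**Theorem 4.2.** Let $h$ be a uniformly random function on strings of length $O(\log m)$. For infinitely many $m$ there is a distribution of programs with $h$-gates, of size $m$ and generated using $h$, on which deciding with probability $2/3$ whether a given atom is false takes $m^{3/2}/\log^{O(1)}m$ evaluations of $h$. These programs use neither abducibles nor explicit negation.

Conversely, for every $h$, $O(m^{3/2})$ evaluations determine the well-founded model of any program whose external atoms are $h$-gates.

Both theorems count calls or evaluations and leave other computation free. They are proved in Appendices A.2–A.4. The hard programs run in rounds, each of which hides a small unfounded set whose removal discloses the key to the next round. A routing network lets every round hide its set in the same large part of the program.

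In the lower bound of Theorem 4.2, the gates can be replaced by the rules of any circuit for $h$. With circuits of size $m^{o(1)}$, this gives ordinary programs of width 2 and size $m^{1+o(1)}$. An $O(m^{3/2-\varepsilon})$ algorithm for ordinary programs would therefore beat every black-box attack on these instances, for every such hash function. This is evidence against linear time for ordinary programs, but it is not a proof.

## 5 Discussion

### 5.1 Programs with Variables

Fix a function-free program with predicates of arity at most $a\ge1$. Suppose each rule has at most $v>a$ variables and at most $d$ positive body literals. Over a domain of size $D$, grounding followed by the alternating fixpoint takes time $O(D^{a+v})$. Theorem 3.2 gives $O(D^v\log D+D^{a+v-(v-a)/d})$.

### 5.2 Comparison with Earlier Work

Berman, Schlipf and Franco [4] obtained $O(m+n^{4/3}|P|^{2/3})$ for programs with $|P|$ rules and at most two positive literals per body. For this class the corresponding term in Theorem 3.2 is $n^{3/2}r^{1/2}$. For $d\ge3$ we know of no earlier polynomial improvement on the alternating fixpoint [13]. Lonc and Truszczyński [10] obtained $O(m+n^2)$ for one positive literal per body. Our bound for $d=1$ is a direct application of decremental reachability [5].

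The doubling search for small sets follows Chatterjee and Henzinger's algorithm for Büchi games [7]. Kernels for hitting sets come from the sunflower method, and Bannach et al. [3] maintain them dynamically. Lemma A.1 is a simple amortized variant with the properties we need.

Two points qualify the comparison with ABDUAL. First, our method takes $c$ as an input, whereas ABDUAL discovers its largest context. Second, the step count in [1] requires equal nodes to be merged. For the rules $q\leftarrow p_1,\ldots,p_L$, $p_i\leftarrow a$ and $p_i\leftarrow a'$, the tree for $q$ has $2(i-1)$ nodes with context $\{a,a'\}$ after $i$ resolutions. It thus has $\Omega(L^2)$ nodes, although $M=11$ and $m=O(L)$. Our proofs do not use that count.

Parys [11] proved that two nested fixpoints need $\Omega(n^2/\log n)$ queries to one monotone operator on $n$-element sets. Every output of that operator may depend on every input, so the corresponding program has size about $n^2$. Theorem 4.1 is nearly quadratic in the size itself. Hiding a set inside a symmetric function is a standard device, as in [12]. The rounds in Theorem 4.2 adapt the pointer function of Göös, Pitassi and Watson [9], and its upper bound adapts the certificate argument of Blum and Impagliazzo [6].

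For ordinary programs with $d\ge2$ and $r=O(n)$, our upper bound is still quadratic in $n$, and we prove no superlinear lower bound. Theorem 4.1 shows that a truly subquadratic method would have to look inside small monotone subprograms.

## Appendix A: Proofs

### A.1 Proofs for Section 3

**Lemma A.1.** Let $\mathcal F$ be a family of sets of size at most $d$. A $j$-kernel can be maintained under deletions from $\mathcal F$ in total time $O(1+|\mathcal F|)$, once the subsets of its members have been indexed.

*Proof.* Put $\beta_\ell=(2j)^{d-\ell}$. We maintain families $\mathcal F_d=\mathcal F,\mathcal F_{d-1},\ldots,\mathcal F_0$ such that every $\ell$-element set lies in at most $\beta_\ell$ members of $\mathcal F_\ell$. This holds for $\ell=d$.

For $|S|=\ell<d$, let $\deg S$ count the members of $\mathcal F_{\ell+1}$ that contain $S$. Mark $S$ when its degree exceeds $\beta_\ell$, and unmark it when its degree falls to $\beta_\ell/2$. Let $\mathcal F_\ell$ consist of the marked $\ell$-sets and the members of $\mathcal F_{\ell+1}$ that contain none of them. A marked set lies in one member of $\mathcal F_\ell$, and an unmarked one in at most $\beta_\ell$. So the invariant holds, and $|\mathcal F_0|\le(2j)^d$.

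Every member of $\mathcal F_{\ell+1}$ contains a member of $\mathcal F_\ell$, and every member of $\mathcal F_\ell$ lies in one of $\mathcal F_{\ell+1}$. Suppose $|U|\le j$ and $U$ hits $\mathcal F_{\ell+1}$ but misses a marked set $S$. Every member containing $S$ then contains $S\cup\{u\}$ for some $u\in U$. Hence $\deg S\le j\beta_{\ell+1}=\beta_\ell/2$, a contradiction. Thus $\mathcal F_0$ is a $j$-kernel.

Load $\mathcal F$ by insertions. Keep for each $S$ the list of members containing it, and for each member its number of marked subsets. An insertion or deletion in $\mathcal F_{\ell+1}$ changes at most $2^d$ degrees. Changing the mark of $S$ costs $O(\beta_\ell)$ time and updates to $\mathcal F_\ell$. At least $\beta_\ell/2$ changes of $\deg S$ separate it from the previous change of that mark, or from the start. Each of the $d$ layers therefore multiplies the number of updates by a constant. ∎

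**Proof of Theorem 3.1.** A set closed for the kernels is closed for the families $\mathcal F_O$, by property 1. It is therefore unfounded, and every addition to $F$ is sound.

At the end (W1) holds. Suppose some unfounded set $U$ is not contained in $F$. Then $U\setminus F$ is also unfounded. Choose a strongly connected component that meets $U\setminus F$ and reaches no other component meeting it. Its intersection with $U\setminus F$ is a nonempty closed set, contrary to step 3. So (W2) holds.

If $B\subseteq B'$ are contexts, the model for $B'$ satisfies (W1) and (W2) for the program of $B$. The model therefore grows with the context, and every context containing a solution is a solution. This justifies the test for minimality. ∎

**Proof of Theorem 3.2.** The components, the distinct recursive bodies and their subsets are indexed in time $O(m)$ by graph search and radix sorting. With counters, closing $T$ and detecting blocked rules take total time $O(m)$. A set leaves $\mathcal F_O$ when its last rule is blocked. Since $J=O(n)$, all kernels together cost $O(r\log n)$.

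A pass through step 2 that ends at $j$ costs $O(nj^d)$. The set it finds has more than $j/2$ elements. This is clear for $j=1$, and for $j>1$ a smaller set would have been closed for the $(j/2)$-kernels, by property 2. A pass that reaches step 3 costs $O(nJ^d)$, since $r\le nJ^d$. Unless it is the last pass, it finds more than $J/2$ elements, for the same reason.

Each false literal is thus charged $O(nJ^{d-1})$, and the searches cost

$$O(n^2J^{d-1}+nJ^d)=O(n^{1+1/d}r^{1-1/d}+r).$$

Store the contexts in a trie with child arrays. Pointers to the sets $B\setminus\{A\}$ are obtained from those of the parent of $B$ in time $O(k)$. This gives $O(N\tau)$. By monotonicity, existence needs only the $2^k$ contexts of size $k$.

For $d=1$ we use Theorem 1.1 of [5]. In a graph with $n$ vertices and $O(r)$ edges, it maintains reachability from a source under edge deletions in expected total time $O(r\log^4n)$, with constant query time. Deletions may depend on the answers to queries.

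For each distinct pair (head, recursive body) of an unblocked rule, draw an edge to the head. It starts at the element of the body, or at a new source if the body is empty. The unreachable literals form an unfounded set. Query every literal at the start, and query the endpoint of each edge when that edge is deleted. Add the unreachable literals found to $F$, and close $T$ as before.

It remains to see that no unreachable literal is missed. Suppose that deleting an edge into $v$ makes $O$ unreachable. Then $v$ is found, and a path of unreachable literals leads from $v$ to $O$. Each edge of this path is deleted no later than when its start enters $F$, and its endpoint is then found. So $O$ enters $F$. The proof of Theorem 3.1 now applies. ∎

### A.2 A Shared Network

In the constructions, $not\,not\ p$ abbreviates $not\ p'$, where $p'\leftarrow not\ p$ is the only rule for $p'$. Such a literal blocks a rule exactly when $p$ is false.

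Given a set $G$ of atoms, call an atom *derivable* if it follows from the rules when $not\,not\ p$ is granted for $p\in G$ and no other default literal is granted. We use two principles.

- **(P1)** Suppose every rule with head in $U$ has a positive body atom that is false or in $U$, or contains $not\,not\ p$ with $p$ false. Then all of $U$ is false.
- **(P2)** If all of $G$ is derivable, then no derivable atom is false.

The first is (W2). For the second, consider the first application of (W2) to a set containing a derivable atom, and take its earliest derived member. The rule deriving that member is unblocked and has no positive body atom in the set, a contradiction.

When a register has an intended value, the rails encoding it are *right* and the others are *wrong*. A Boolean circuit becomes a program by writing $Z^{\phi(\alpha,\beta)}\leftarrow X^\alpha,Y^\beta$ for each gate $Z=\phi(X,Y)$, with facts for constants. Right input rails derive all right rails, and every rule for a wrong rail contains a wrong rail.

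For a keyed atom with intended key $x$, the right key rails together with any $S$ satisfying $f^x(S)=1$ form a rule body. Every other rule for it contains a wrong key rail. In particular, $h$-gates have both properties of circuits.

**The network.** Let $b=2^L$. A node at level $\ell\le L$ is a pair $(H,u)$. Its *block* $H$ is one of the $b/2^\ell$ consecutive intervals of length $2^\ell$ that partition $\{0,\ldots,b-1\}$. Its *address* is $u\in\{0,1\}^\ell$.

The node $(H,u\beta)$ has the *early* parent $(H_0,u)$ and the *late* parent $(H_1,u)$, where $H_0$ and $H_1$ are the first and second halves of $H$. Nodes at level 0 are *ports* and those at level $L$ are *leaves*. The nodes with $t\in H$ form a complete binary tree rooted at port $t$.

Each port has a register $R$ whose intended value is a *message* and a *request*. A fixed circuit decides whether a request asks for a given address.

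Each port owns itself. An edge $(p,v)$ is *claimed* if $p$ has an owner whose request asks for the address of $v$. The node $v$ inherits its owner along a claimed edge, and the early edge has priority. If neither edge is claimed, $v$ has no owner.

Give each remaining node a register $R(v)$, and each edge a register $X(p,v)$. Let $ask^0(p,v)$ and $ask^1(p,v)$ be the output rails of the circuit applied to the request in $R(p)$ and the address of $v$. Make $own(p)$ a fact for each port. For a node $v$ with early parent $p_0$ and late parent $p_1$, and for $p\in\{p_0,p_1\}$, add the following rules, read rail by rail:

$$
\begin{aligned}
claim(p,v)&\leftarrow own(p),\,ask^1(p,v) & own(v)&\leftarrow claim(p,v)\\
X(p,v)&\leftarrow R(p) & X(p,v)&\leftarrow ask^0(p,v)\\
X(p_1,v)&\leftarrow not\,not\ claim(p_0,v) & R(v)&\leftarrow X(p_0,v),\,X(p_1,v).
\end{aligned}
$$

The intended value at an owned node is that of its owner. Let $G$ consist of the atoms $claim(p_0,v)$ of the claimed early edges. Relative to port $t$, a node is *past* if its whole block precedes $t$.

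**Lemma A.2.**

(a) Suppose the right rails at all ports before $t$ are derivable. Then $claim(p,v)$ is derivable for each claimed edge with $p$ past. If the right message rails are derivable at port $t$, they are derivable at every node owned by $t$.

(b) Suppose the wrong rails at all ports before $t$ are false. Then $claim(p,v)$ is false for each unclaimed edge with $p$ past. Moreover, there is a set $U_t$ that contains the wrong rails at all non-port nodes owned by $t$ and has the following property. Every rule with head in $U_t$ contains an atom of $U_t$, a wrong rail of port $t$, or $not\,not$ of a false atom.

*Proof.* (a) We show by induction on the level that all rails are derivable at an unowned past node, and that the right rails and $own$ are derivable at an owned one. Consider an edge leaving a past node $p$. If it is unclaimed, all its rails are derivable, from $R(p)$ or from $ask^0$. If it is claimed, its right rails and its $claim$ atom are derivable. Also, whenever an early edge is claimed, all rails of the corresponding late edge are derivable through $G$. These facts give the induction step.

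Now let $v$ be owned by $t$ through its parent $p$. The right message rails pass from $R(p)$ to $X(p,v)$. If $p$ is early, the other edge has all its rails through $G$. If $p$ is late, the other edge is unclaimed and leaves a past node, so again it has all its rails.

(b) Use induction on $t$. By (P1), the wrong rails are false at every node owned by an earlier port. An unclaimed edge leaving such a node has $ask^1$ false. By induction on the level, an unowned past node has $own$ false. This proves the first assertion.

For each non-port node $v$ owned by $t$ through $p$, put into $U_t$ the wrong rails of $R(v)$, of $X(p,v)$ and of the circuit on $(p,v)$. These include $ask^0(p,v)$. If $p$ is late, the early edge is unclaimed and leaves a past node, so $claim(p_0,v)$ is false. Inspection of the rules completes the proof. ∎

The first assertion of (a) also applies with $t=b$. Thus $G$ is derivable once the right rails at all ports are.

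**Rounds.** For a power of two $\Delta$, place rounds $1,\ldots,K$, with $K=b/\Delta$, at ports $0,\Delta,2\Delta,\ldots$. From now on we name these ports by their rounds. The other ports hold constants and ask for nothing.

Suppose each round chooses at most $\sigma$ paths from its port to leaves. A leaf is *spoiled* for round $t$ if the path to it meets a path of an earlier round. At level $\ell$, at most $2^\ell/\Delta$ earlier rounds share the block of $t$. Each spoils at most a fraction $\sigma2^{-\ell}$ of the leaves at that level. Hence

$$\text{the fraction of spoiled leaves is at most }L\sigma/\Delta. \tag{1}$$

### A.3 Proof of Theorem 4.1

For the upper bound, alternate (W1) with the removal of the largest unfounded set. That set is the complement of the least model of the unblocked rules. A least model needs one call per external atom, and one more whenever an input of that atom is derived. There are at most $n+1$ alternations, so each context takes $O(nm)$ calls.

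For the lower bound, we first construct a program without abducibles.

**Plans.** Fix an integer $D\ge3/\varepsilon$. Let $q=2^\kappa$ be large, and put $L=D\kappa$, $s=2L$ and $\sigma=s^D$. Let $\Delta$ be the least power of two that is at least $4^DL\sigma$.

A *site* is a node whose level is a multiple of $\kappa$. The *successors* of a non-leaf site are its $q$ descendants $\kappa$ levels below.

We draw a *plan* for each round in turn. In the tree of round $t$, call a leaf good if it is unspoiled. Call any other site good if at least $3q/4$ of its successors are good. By induction, a bad site $i\kappa$ levels above the leaves, with $i\ge1$, has more than a fraction $4^{-i}$ of its leaves spoiled. So the port is good, by (1).

Put the port in the plan. For each non-leaf site in the plan, add $s$ distinct good successors chosen uniformly. The request of round $t$ lists the $\sigma$ leaves of its plan and asks for the prefixes of their addresses. Paths of different rounds are disjoint, so each round owns its plan.

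**The program.** Draw independent uniform strings $y_1,\ldots,y_K\in\{0,1\}^{3L}$, and let $y_0=0$. The message of round $t$ is $(t-1,y_{t-1})$.

Each site $v$ has a register $Y(v)$ of length $3L$, whose rails are external atoms keyed by the message in $R(v)$. The other inputs of a rail are the corresponding rails at the successors. By default, $f^x$ says that more than $q/2$ of these are present, and at a leaf $f^x=1$.

There are exceptions when $x=(t-1,y_{t-1})$ and $v$ is in the plan of round $t$. Take $y_t$ as the intended value of $Y(v)$.

- A right rail also holds when the inputs from all $s$ planned successors are present. At a leaf it holds.
- A wrong rail holds only when a majority is present and includes a planned successor. At a leaf it fails.

The register $Y$ at port $t$ supplies $y_t$ to the next message. The request rails at port $t$ are external atoms keyed by the constant $t$ and this register. On the key $(t,y_t)$ exactly the right request rails hold, and on other strings none does. Only the external functions depend on the random choices.

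**Its model.** We argue by induction on $t$. By Lemma A.2(a), the right key is derivable throughout the plan. The right rails of $Y$ are then derivable from the leaves upward, and so are the right request rails.

Next take $U_t$ together with the wrong rails of $Y$ on the plan and the wrong request rails at port $t$. The wrong message rails at that port are already false, so this set satisfies (P1).

Finally $G$ is derivable, and (P2) applies. Let $out$ be the rail for the value 0 of the first bit of $y_K$. Then $out$ is false exactly when that bit is 1.

**The number of calls.** We simulate an algorithm while revealing the rounds in order. Let $t$ be the first unrevealed round. A call is *lucky* if its key is $(t',y_{t'})$ with $t'\ge t$. A call with key $(t-1,y_{t-1})$ at a site of plan $t$ is a *hit* in three cases:

- the site is a leaf;
- at most $q/2$ successors are present, and they include all the planned ones;
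- more than $q/2$ successors are present, and they include no planned one.

On a hit, we reveal the plan and $y_t$. Every call is then answered as if only the revealed rounds had been planted. The simulation agrees with the true run until a lucky call. Unrevealed strings are independent of the simulated history, so each call is lucky with probability at most $2^{-3L}$.

A fixed leaf is in the plan with probability at most $\eta=(4/3)^D\sigma/b$. A fixed call at another site is a hit with probability at most $(2/3)^s\le\eta$. Until a hit, the answers do not depend on the current plan. So, given the past, a round is revealed within $w=\lfloor1/(2\eta)\rfloor$ calls with probability at most $1/2$.

To reveal all rounds within $Kw/4$ calls, at least $3K/4$ of them must be this short. By Azuma's inequality this has probability at most $e^{-K/8}$. While round $K$ is unrevealed, $y_K$ is independent of the history. Since $Kw\le b^2$, a lucky call has probability $o(1)$. Thus $Kw/4=b^2/L^{O(1)}$ calls decide whether $out$ is false with probability at most $1/2+o(1)$.

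**Adding contexts.** Choose $i\le c$ with $W=\binom ki2^i\ge N/(k+1)$. For each context $B$ of size $i$, draw an independent copy of the external functions. Give each external atom all abducibles as further inputs. It holds if fewer than $i$ abducibles are absent. It evaluates copy $B$ if exactly the conjugates of $B$ are absent. Otherwise it fails. This function is monotone.

In the context $B$, the conjugates of $B$ are false. No other abducible is ever unfounded, so the others act as facts in (P2). The analysis of the model therefore applies to copy $B$.

Let $I=\emptyset$, and add the rule $goal\leftarrow enough,\ not\ out$. The external atom $enough$ holds when at least $i$ abducibles are present. A context $B$ of size $i$ is a minimal solution for $goal$ exactly when $out$ is false in copy $B$.

Each call concerns at most one copy. If an algorithm makes at most $WKw/40$ calls, some copy receives at most $Kw/40$ of them in expectation. Simulate the other copies, and stop after $Kw/4$ calls to this one. This decides its atom $out$ with probability at least $2/3-1/10$, a contradiction.

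For $k\le q$, the size is at most $bqL^{O(1)}$, and each external atom has $O(q)$ inputs. Take the largest $\kappa$ for which this size bound is at most $m$. Then $m=q^{D+1+o(1)}$, and $\delta=1/(D+2)$ ensures $k\le q$. The number of calls is at least

$$Nq^{2D-1-o(1)}=Nm^{2-3/(D+1)-o(1)}\ge Nm^{2-\varepsilon}.\qquad ∎$$

### A.4 Proof of Theorem 4.2

**The instance.** Let $\Delta$ be the least power of two that is at least $2L$. Take $2K$ copies of the network, called *pools*. For a string $y$, a pool $i$ and a leaf address $j$, split $h(y,i,j)$ into parts $\alpha,\gamma\in\{0,1\}^{4L}$ and $\pi\in\{0,1\}^L$.

Draw distinct pools $i_1,\ldots,i_K$ uniformly. For each round $t$ and pool $i$, draw a leaf $j_{t,i}$ uniformly among those not spoiled by the paths to the earlier $j_{t',i}$. By (1) there are at least $b/2$ choices. Put $y_0=(0,0,0)$ and

$$y_t=(t,i_t,x_t),\qquad x_t=\bigoplus_j\gamma(y_{t-1},i_t,j).$$

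The program contains the constants

$$o_{t,i}=j_{t,i}\oplus\pi(y_t,i,0),\qquad z_{t,i}=\alpha(y_{t-1},i,j_{t,i})\quad(i\ne i_t),$$

where $o_{t,i}$ is defined for all $i$, and each $z_{t,i_t}$ is an independent uniform string. With probability $1-o(1)$, no $t$ and $j$ satisfy $\alpha(y_{t-1},i_t,j)=z_{t,i_t}$. We assume this when determining the model.

**The program.** A register $Y_t$ is intended to hold $y_t$, and $Y_0$ is constant. In pool $i$, the message of round $t$ is $(y_{t-1},z_{t,i})$. Its request is computed from $Y_t$ by a circuit with an $h$-gate. It asks for everything if $i=i_t$, and otherwise for the prefixes of $o_{t,i}\oplus\pi(y_t,i,0)$.

At the leaf $v$ with address $j$, a circuit reads the message $(y,z)$ in $R(v)$. Let $ok(v)$ be its output rail for $\alpha(y,i,j)\ne z$. Add the following rules, where $v,v'$ are the children of $p$, and $p_0,p_1$ are the early and late parents of $v$:

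$$ok(p)\leftarrow ok(p,v),ok(p,v')\qquad ok(p,v)\leftarrow ok(v)\qquad ok(p_1,v)\leftarrow claim(p_0,v).$$

Make $free_{1,i}$ a fact. Add $free_{t+1,i}\leftarrow free_{t,i},Z$ for each rail $Z$ of the second component of $Y_t$ that disagrees with $i$.

Pool $i$ also has one summing circuit, from a register $In_i$ to a register $Out_i$. It maps a string $y$ with first component $t-1$ to $(t,i,\bigoplus_j\gamma(y,i,j))$. Writing $ok_{t,i}$ for $ok$ at port $t$ of pool $i$, add

$$g_{t,i}\leftarrow ok_{t,i},free_{t,i}\qquad In_i\leftarrow g_{t,i},Y_{t-1}\qquad Y_t\leftarrow g_{t,i},Out_i .$$

The size is $m=b^2L^{O(1)}$.

**Its model.** Suppose the right rails of $Y_0,\ldots,Y_{t-1}$ are derivable. In pool $i_t$, Lemma A.2(a) makes $ok$ derivable at every leaf owned by $t$. A child of a node owned by $t$ is either owned by $t$ or claimed from a past early parent. So $ok$ propagates to the port. Since $free_{t,i_t}$ is derivable, so are $g_{t,i_t}$ and the right rails of $Y_t$. By induction and (P2), no right rail of $Y_K$ is false.

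We next show by induction on $t$ that the following atoms are false:

- the wrong rails of $Y_t$, and of the request circuits of round $t$;
- the wrong rails of the summing circuit of pool $i_t$, with intended input $y_{t-1}$;
- $g_{t,i}$ for $i\ne i_t$, and both $g_{t',i_t}$ and $free_{t',i_t}$ for $t'>t$;
- in each pool $i\notin\{i_1,\ldots,i_t\}$, the set $U_t$, the wrong rails of the circuit at $j_{t,i}$, and the $ok$ atoms along the path to $j_{t,i}$.

We check (P1) for their union. In the pools of the last item, round $t$ owns its path, and $ok$ at its leaf is a wrong rail. Wherever the path uses a late edge, $claim(p_0,v)$ is false by Lemma A.2(b). This handles the $ok$ atoms and $g_{t,i}$ in these pools. For $i\in\{i_1,\ldots,i_{t-1}\}$, the atom $free_{t,i}$ is already false.

A rule for a wrong rail of $In_{i_t}$ contains a wrong rail of $Y_{t-1}$ or some $g_{t',i_t}$ with $t'\ne t$. A rule for a wrong rail of $Y_t$ contains a wrong rail of $Out_{i_t}$ or some $g_{t,i}$ with $i\ne i_t$. A rule for $free_{t+1,i_t}$ contains a wrong rail of $Y_t$, and the later $free$ and $g$ atoms of that pool depend on $free_{t+1,i_t}$. The remaining atoms are covered by Lemma A.2(b) and the property of circuits.

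Thus the rail for the value 0 of the first bit of $x_K$ is false exactly when that bit is 1. This argument used only the two properties that gates share with circuits.

**The number of evaluations.** The same distribution arises in another way. Draw the $i_t$ and $j_{t,i}$ as above. Draw all $x_t$, $z_{t,i}$ and $o_{t,i}$ uniformly and independently. Then draw $h$ uniformly subject to the defining equations. In particular, the program text is independent of the $i_t$, $j_{t,i}$ and $x_t$.

Again we reveal the rounds in order. The current round $t$ is revealed when $h(y_{t-1},i_t,j_{t,i_t})$ is evaluated. Until then one summand of $x_t$ is unseen. An evaluation is *lucky* if its first argument is $(t',\cdot,x_{t'})$ for an unrevealed round $t'$.

The simulation answers at random, subject to its earlier answers, the equations of the revealed rounds, and the equations for $z_{t,i}$ in the current round. It agrees with the true run until a lucky evaluation. We abandon it if a revelation shows that one has occurred. Each evaluation is lucky with probability at most $2^{-4L}$.

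Within round $t$, compare with the run in which $\alpha(y_{t-1},i,j_{t,i})=z_{t,i}$ holds for every $i$. That run is independent of $i_t$, and it agrees with the simulation until the round is revealed. In $w$ evaluations, at most $4w/b$ pools receive $b/4$ or more of them. While a pool has received fewer, a new evaluation finds its leaf $j_{t,i}$ with probability at most $4/b$. So at most $8w/b$ of these leaves are found in expectation.

The pool $i_t$ is uniform among at least $K$ pools. With $w=Kb/16$, the round is therefore revealed within $w$ evaluations with probability at most $1/2$. As in Appendix A.3, $Kw/4=b^3/L^{O(1)}$ evaluations determine the first bit of $x_K$ with probability at most $1/2+o(1)$. This is the lower bound.

**The upper bound.** Let $s=\lceil\sqrt m\rceil$. Maintain $(T,F)$ with $T$ closed under (W1), and let $U^*$ be the largest unfounded set disjoint from $F$. A growing set of rails encodes a string at most once. Hence maintaining $T$ takes $O(m)$ evaluations in all, and computing $U^*$ takes $O(m)$.

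A *candidate* is a nonempty set of at most $s$ literals outside $F$ that is unfounded for some function agreeing with the evaluations so far. An *attempt* picks a maximal candidate $U$ and evaluates its external atoms on their inputs outside $U\cup F$. It adds $U$ to $F$ if $U$ is unfounded.

An *epoch* makes $s$ attempts, or fewer if no candidate remains. It then computes $U^*$, halting if that set is empty and adding it to $F$ otherwise. An epoch takes $O(m)$ evaluations.

We claim that at most $m$ attempts have $U\not\subseteq U^*$. The least model of the unblocked rules shrinks over time. For each literal ever in it, fix the rule that derives it at the last moment it belongs.

If $U\not\subseteq U^*$, then $U$ meets the current least model. Take the member of $U$ that stays longest, breaking ties by earliest derivation. Its fixed rule is now unblocked and has no positive body literal in $U$. Since $U$ is a candidate, this must be a gate rule whose body encodes a string $x$ not yet evaluated. For the same reason, the gate has no further input outside $U\cup F$. The attempt therefore evaluates $h(x)$. Each external atom plays this role at most once, which proves the claim.

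Consider an epoch other than the last. If $|U^*|>s$ at some point in it, then more than $s$ literals become false. Otherwise $U^*$ is a candidate whenever it is nonempty, so the epoch makes $s$ attempts. By maximality, each has $U=U^*$ and succeeds, or has $U\not\subseteq U^*$. There are thus $O(m/s)$ epochs, and $O(m^{3/2})$ evaluations in all. ∎
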